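# Stochastic 2-microlocal analysis on arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed point, the 2-microlocal frontier of a continuous Gaussian process is almost surely the one computed from its second moments. Along a sample path, this identity may fail at exceptional points. We determine how far it can fail on a prescribed set $F\subset\mathbf R^N$. Almost surely, at all points of $F$, the frontier of the path lies between the deterministic frontier and a horizontal shift of it. The shift at abscissa $s'<0$ is the packing dimension profile of $F$ of order $-s'$. No assumption is made on the covariance, and the shift is optimal for every Borel set and every $s'$. In particular, the identity holds simultaneously on a Borel set for all continuous Gaussian processes if and only if the set has packing dimension zero. For processes with stationary increments we obtain a second bound, which is optimal for every closed set when $s'\ge-1$ or $N\le2$.

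## 1. Introduction

The regularity of a Gaussian process at a given point can be read from its second moments. Herbin and Lévy Véhel [HLV, Theorem 3.11] proved this for the 2-microlocal frontier, the curve which records the Hölder exponents of a function and their evolution under fractional differentiation. For each $t$, the frontier $\sigma_t$ of the path is almost surely equal to a deterministic frontier $\bar\sigma_t$, in the region
$$D=\{(s',\sigma):\ -1<s'<0,\ 0<\sigma<1+s'\}.$$
The null set depends on $t$. Two examples show what is at stake.

For fractional Brownian motion of index $H$, a single null set serves for all points: almost surely, the pointwise exponent equals $H$ everywhere.

Now let $W$ be a multiple of a Weierstrass function of exponent $H<1/2$, whose range contains an interval of length $\pi$. With $Z,Z'$ independent standard normal variables, set
$$X_t=Z\cos W(t)+Z'\sin W(t)=R\cos(W(t)-\Theta).$$
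Locally, $E[X_t-X_u]^2$ is comparable to $(W(t)-W(u))^2$, so the second moments again predict the exponent $H$ at every point. Yet almost every path has exponent $2H$ on the non-empty set where $W(t)=\Theta$ modulo $\pi$.

Exceptional points of this kind were discovered by Ayache [A1], and have recently been studied by Esser, Jaffard and Vedel [EJV] and by Zhao [Z]. Our aim is to find which deterministic sets can contain such points, and how much regularity can be gained on a given set.

The answer involves the packing dimension profiles $\operatorname{Dim}_bF$ of Falconer and Howroyd. We prove that, for any continuous Gaussian process and any set $F$, almost surely,
$$\forall t\in F,\ \forall b>0;\qquad \bar\sigma_t(-b)\ \le\ \sigma_t(-b)\ \le\ \bar\sigma_t(-b+\operatorname{Dim}_bF),\tag{1}$$
while the two frontiers agree at all points for $s'\ge0$ (Theorem 3.7). When $F$ is a single point, this gives the theorem of [HLV] without the restriction to $D$. For every Borel set and every $b$, no smaller number can replace $\operatorname{Dim}_bF$ (Theorem 4.1). Thus the Borel sets on which the theorem of [HLV] always holds simultaneously are exactly those of packing dimension zero.

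Under stationarity of the increments, the shift reduces to $\frac12\operatorname{Dim}^*_{2b}F$, where $\operatorname{Dim}^*$ is a variant of the profile defined below. This is optimal for closed sets when $b\le1$, which covers the range of $D$, and for all $b$ when $N\le2$ (Theorem 4.5). On the triadic Cantor set, of dimension $d=\log2/\log3$, the two optimal shifts are $\min(b,d)$ and $\min(b,d/2)$.

Section 2 collects the deterministic background. Section 3 compares our results with earlier work and establishes the bounds. Section 4 constructs the processes which show their optimality. Three technical lemmas are proved in Section 5.

## 2. Background: frontiers and dimension profiles

Balls $B(x,r)$ are closed and Euclidean. Dyadic cubes are half-open, and $\ell(U)$ is the side of the cube $U$. The symbol $\lesssim$ denotes inequality up to a constant independent of the scale and position variables. In pathwise estimates this constant may be random.

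### 2.1. The 2-microlocal frontier

Let $\psi^{(i)}$, $1\le i<2^N$, be the real Meyer wavelets on $\mathbf R^N$. For an index $\lambda=(i,j,k)$, with $j\ge0$ and $k\in\mathbf Z^N$, set
$$\psi_\lambda=\psi^{(i)}(2^j\cdot-k),\quad c_\lambda=2^{Nj}\!\int f\psi_\lambda,\quad x_\lambda=2^{-j}k,\quad \rho_\lambda(t)=2^{-j}+|t-x_\lambda|.$$
In a formula involving $\lambda$, the letter $j$ denotes its scale.

Let $\mathcal S_0$ be the class of complex functions $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbf R^N\setminus\{0\})$, and write $\varphi_j=2^{Nj}\varphi(2^j\cdot)$. We fix the Littlewood–Paley function $\Phi\in\mathcal S_0$ by $\hat\Phi(\xi)=g(\xi)-g(2\xi)$, where $g$ is smooth and radial, equals $1$ for $|\xi|\le1.2$ and vanishes for $|\xi|\ge1.6$.

The following characterizations are classical [Bo, J, Me, KLV].

**Proposition 2.1.** *Let $f$ be a continuous tempered function, $t\in\mathbf R^N$ and $(s',\sigma)\in\mathbf R^2$. The following conditions are equivalent, and depend only on the germ of $f$ at $t$.*

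*(a) $|c_\lambda|\lesssim2^{-j\sigma}\rho_\lambda(t)^{-s'}$ whenever $\rho_\lambda(t)$ is small enough.*

*(b) $|f*\Phi_j(x)|\lesssim2^{-j\sigma}(2^{-j}+|x-t|)^{-s'}$ whenever $2^{-j}+|x-t|$ is small enough.*

*(c) Condition (b) holds with each $\varphi\in\mathcal S_0$ in place of $\Phi$.*

*When $(s',\sigma)\in D$, they are also equivalent to:*

*(d) $|f(u)-f(v)|\lesssim|u-v|^\sigma\rho^{-s'}$ for all small $\rho$ and all $u,v\in B(t,\rho)$.*

These conditions define the local space $C_t^{\sigma-s',s'}$. For a function which is not tempered, one first multiplies by a smooth cutoff.

The proposition also holds for functions with values in a Hilbert space, because its proof uses only the triangle inequality. Indeed, each quantity in (a)–(c) is a rapidly decreasing average of those in (a), or of those in (b), at boundedly many neighbouring scales. Condition (d) gives (b) since $\int\Phi=0$. In the other direction one sums the Littlewood–Paley series, using that in $D$, for $h\le2\rho\le1$,
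$$\sum_{j\ge0}\min(1,2^jh)\,2^{-j\sigma}(2^{-j}+\rho)^{-s'}\lesssim h^\sigma\rho^{-s'}.$$

The *2-microlocal frontier* $\sigma(s')$ of $f$ at $t$ is the supremum of the $\sigma$ for which (a) holds. Since $2^{-j}\le\rho_\lambda(t)\le1$ in (a),
$$\sigma(s')\le\sigma(s'+h)\le\sigma(s')+h\qquad(h\ge0).\tag{2}$$
So the frontier is either finite and continuous, or identically $+\infty$. If $\sigma(0)>0$, the pointwise Hölder exponent of $f$ at $t$ equals $\sup\{b\ge0:\sigma(-b)\ge0\}$ [J, Me].

### 2.2. Dimension profiles

Profiles were introduced in [FH, Ho] for the study of projections. They also give the packing dimension of fractional Brownian images [X]. We use the formulation of Falconer [F].

For $q\ge0$, $n\ge1$ and a non-empty compact set $E$, define $d_n^q(E)$ by
$$2^{-n\,d_n^q(E)}=\min_\mu\iint k_n^q(x-y)\,d\mu(x)\,d\mu(y),\qquad k_n^q(x)=\min\Big(1,\frac{2^{-n}}{|x|}\Big)^q.$$
The minimum is over probability measures on $E$, and the double integral is called the energy of $\mu$. The *packing dimension profile* of a non-empty set $F$ is
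$$\operatorname{Dim}_qF=\inf\Big\{\sup_i\ \limsup_{n\to\infty}d_n^q(E_i):\ F\subset\bigcup_{i\ge1}E_i,\ E_i\text{ compact}\Big\}.$$

For stationary increments we need a variant in which all parts of $F$ are examined along the same scales.

**Definition 2.2.** For an infinite set $J\subset\mathbf N$, define $\operatorname{Dim}_q^JF$ by the same formula, with $\liminf_{n\in J}$ in place of $\limsup_n$. The *synchronous profile* of $F$ is $\operatorname{Dim}^*_qF=\sup_J\operatorname{Dim}^J_qF$.

Both $\operatorname{Dim}_q$ and $\operatorname{Dim}_q^J$ are monotone and countably stable. If $q\le q'$, then $2^{-n(q'-q)}k_n^q\lesssim k_n^{q'}\le k_n^q$ on bounded sets. Hence $\operatorname{Dim}_qF$ and $\operatorname{Dim}^*_qF$ are non-decreasing, 1-Lipschitz functions of $q$ which vanish at $0$.

We use two results from [F, Sections 2 and 3]; the second rests on [Ho, Theorem 22].

* **(P1)** If $q\ge N$, then $d_n^q(E)=n^{-1}\log_2M_n(E)+o(1)$, where $M_n(E)$ is the number of dyadic cubes of side $2^{-n}$ meeting $E$. In particular $\operatorname{Dim}_qF$ is then the packing dimension $\dim_PF$.
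* **(P2)** If $F$ is Borel and $\operatorname{Dim}_qF>d$, then $F$ contains a non-empty compact set $K$ such that $\operatorname{Dim}_q(K\cap O)>d$ for every open set $O$ meeting $K$.

Jensen's inequality gives $d_n^q\ge(q/N)\,d_n^N$ for $q\le N$, so that
$$\operatorname{Dim}_qF\ge\tfrac qN\dim_PF,\qquad \operatorname{Dim}^*_qF\ge\tfrac qN\operatorname{Dim}^*_NF\qquad(q\le N).\tag{3}$$

Profiles will enter our upper bounds through coverings by cubes of unequal sizes. The next lemma is a finite form of Frostman's lemma, close to the comparison of coverings and capacities in [BFF]. It is proved in Section 5.

**Lemma 2.3.** *Let $E$ be compact and $q>0$. For each $n\ge1$, there is a finite covering $\mathcal U_n$ of $E$ by dyadic cubes of side at least $2^{-n}$ such that*
$$\sum_{U\in\mathcal U_n}\ell(U)^q\lesssim n\,2^{-n(q-d_n^q(E))}.$$

For $0<d<q$, these coverings satisfy $\sum\ell(U)^d\lesssim n2^{-n(d-d_n^q(E))}$. It follows that
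$$\min(q,\dim_HF)\le\operatorname{Dim}^*_qF\le\operatorname{Dim}_qF\le\min(q,\dim_PF).\tag{4}$$
Both profiles are therefore explicit when the Hausdorff and packing dimensions of $F$ agree.

## 3. The frontier of a Gaussian process on a set

### 3.1. Setting and earlier results

Let $X=\{X_t;\ t\in\mathbf R^N\}$ be a real Gaussian process with continuous paths, not necessarily centered. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

Denote by $\sigma_t$ the frontier of the path at $t$. The *deterministic frontier* $\bar\sigma_t$ is that of the map $u\mapsto X_u\in L^2(\Omega)$: one replaces absolute values by $\|\cdot\|$ in Proposition 2.1. By condition (d), these are the two frontiers of [HLV] in the region $D$. A process indexed by $\mathbf R^N_+$, as in [HLV], is extended by reflection, which does not affect (d).

The following is known about statements valid at all points at once.

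Ayache [A1] showed that the local Hölder exponent of a centered, continuous, nowhere differentiable Gaussian process on $\mathbf R$ is deterministic simultaneously at all points. This corresponds to $s'=0$. He also showed that the pointwise exponent of a multifractional Brownian motion need not have this property, and Balança [Ba] then described that exponent at all points. For stationary fields, Ayache [A2] gave a sufficient condition for the pointwise exponent to be constant. Zhao [Z] constructed stationary processes on $\mathbf R$ whose exceptional points form a set of dimension one.

The closest work is [EJV], which treats wavelet series with independent Gaussian coefficients. On the line, it shows that the pointwise exponent exceeds its deterministic value by an amount between $0$ and $1$, that the bound $1$ is optimal, and that a gain $\delta$ occurs on a set of dimension at most $1-\delta$. The last bound is refined there in terms of the distribution of wavelet leaders.

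Lemma 3.3 below uses the device of [EJV] of testing one large coefficient in each cube, and Proposition 3.9 is an extension of their dimension estimate. However, counting cubes of equal size only leads to the shift $\dim_PF$. The exact shift requires coverings with many sizes, and constructions adapted to an arbitrary set. These exact shifts, with the resulting characterizations of sets, are the main contribution of this paper.

For a real Gaussian variable $G$ with $\|G\|>0$, we have
$$P\{|G|>(1+x)\|G\|\}\le2e^{-x^2/2},\qquad P\{|G|\le x\|G\|\}\le Cx\qquad(x>0),\tag{5}$$
with $C$ absolute. For the second bound, take $\|G\|=1$. Either the variance is at least $1/4$ or the mean has modulus at least $\sqrt3/2$. In both cases the density is uniformly bounded on $[-1/2,1/2]$.

All our statements are local. When working with wavelet coefficients, we may therefore multiply $X$ by a sequence of cutoffs and assume that it has compact support.

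### 3.2. Lower bound

The lower bound follows from the usual estimate of Gaussian maxima, as in [EJV].

**Proposition 3.1.** *Almost surely, $\sigma_t(s')\ge\bar\sigma_t(s')$ for all $t$ and all $s'$.*

*Proof.* A bounded set contains $O(2^{Nj})$ points $x_\lambda$ of scale $j$. By (5) and the Borel–Cantelli lemma, almost surely, for every bounded set, $|c_\lambda|\le j\|c_\lambda\|$ when $x_\lambda$ is in that set and $j$ is large. The factor $j$ does not affect the supremum defining the frontier. $\square$

### 3.3. Upper bounds

#### 3.3.1. The half-plane $s'\ge0$

Here two coefficients per scale control all points at once.

**Proposition 3.2.** *Almost surely, $\sigma_t(s')\le\bar\sigma_t(s')$ for all $t$ and all $s'\ge0$.*

*Proof.* By (2) it suffices to treat a fixed $s'\ge0$. Put $w_\lambda(t)=\|c_\lambda\|\rho_\lambda(t)^{s'}$.

Let $O$ be an open ball with rational centre and radius, and let $\Lambda_j$ be the set of indices of scale $j$ with $x_\lambda\in O$. For large $j$, choose $\mu\in\Lambda_j$ maximizing $\|c_\lambda\|$, and then $\nu\in\Lambda_j$ maximizing $w_\lambda(x_\mu)$. For all $t$ and all $\lambda\in\Lambda_j$,
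$$\rho_\lambda(t)\le\rho_\lambda(x_\mu)+\rho_\mu(t),\qquad\rho_\nu(x_\mu)\le\rho_\nu(t)+\rho_\mu(t).$$
By the choice of $\mu$ and $\nu$, this gives
$$w_\lambda(t)\lesssim w_\lambda(x_\mu)+w_\mu(t)\le w_\nu(x_\mu)+w_\mu(t)\lesssim w_\nu(t)+w_\mu(t).\tag{6}$$
The indices $\mu,\nu$ are deterministic. By (5), almost surely, for every $O$ and all large $j$, we have $\|c_\mu\|\le j^2|c_\mu|$ and $\|c_\nu\|\le j^2|c_\nu|$.

On this event, let $t$ and $\sigma<\sigma_t(s')$ be given. Choose $O\ni t$ so small that condition (a) holds on $\Lambda_j$ for large $j$. Then (6) yields $w_\lambda(t)\lesssim j^22^{-j\sigma}$ on $\Lambda_j$. Hence $\bar\sigma_t(s')\ge\sigma$. $\square$

#### 3.3.2. The half-plane $s'<0$

Call a sequence $(\mathcal U_n)$ of finite coverings of a compact set $E$ by dyadic cubes *admissible* if the sides in $\mathcal U_n$ are at least $2^{-n}$ and the largest of them tends to $0$.

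**Lemma 3.3.** *Let $0\le a<b$ and $\sigma\in\mathbf R$, and let $(\mathcal U_n)_{n\ge1}$ be admissible. There are random subfamilies $\mathcal B_n\subset\mathcal U_n$ with*
$$P\{U\in\mathcal B_n\}\lesssim n\,2^{na}\ell(U)^b,$$
*such that every $t\in E$ satisfying $\bar\sigma_t(-a)<\sigma<\sigma_t(-b)$ lies in a cube of $\mathcal B_n$ for infinitely many $n$.*

*Proof.* Let $\Lambda(U)$ be the set of $\lambda$ such that $\rho_\lambda(x)\le\ell(U)$ for some $x\in U$. Call $U\in\mathcal U_n$ *active* if some $\lambda\in\Lambda(U)$ satisfies $2^{j\sigma}\|c_\lambda\|>2^{-na}$. For each active cube, fix one such $\lambda$ deterministically, and put $U$ in $\mathcal B_n$ when
$$2^{j\sigma}|c_\lambda|\le n\,\ell(U)^b.$$
The probability bound follows from (5).

Let $t$ be as in the statement and let $U_n\in\mathcal U_n$ contain $t$. Every $\lambda$ with $2^{-n-1}<\rho_\lambda(t)\le2^{-n}$ belongs to $\Lambda(U_n)$. If $U_n$ were inactive for all large $n$, we would get $2^{j\sigma}\|c_\lambda\|\le2^a\rho_\lambda(t)^a$ for all small $\rho_\lambda(t)$, contrary to $\bar\sigma_t(-a)<\sigma$. So $U_n$ is active infinitely often.

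On the other hand, $\rho_\lambda(t)\le(1+\sqrt N)\ell(U_n)$ on $\Lambda(U_n)$, and this tends to $0$. As $\sigma<\sigma_t(-b)$, we get $2^{j\sigma}|c_\lambda|\lesssim\ell(U_n)^b$ on $\Lambda(U_n)$ for large $n$. Thus $U_n\in\mathcal B_n$ whenever it is active and $n$ is large. $\square$

**Proposition 3.4.** *For every non-empty set $F$ and every $b>0$, almost surely,*
$$\forall t\in F;\qquad\sigma_t(-b)\le\bar\sigma_t(-b+\operatorname{Dim}_bF).$$

*Proof.* If $\operatorname{Dim}_bF=b$, then (2) and Proposition 3.2 give $\sigma_t(-b)\le\sigma_t(0)\le\bar\sigma_t(0)$.

Otherwise, let $\operatorname{Dim}_bF<d<b$ and $a=b-d$. Cover $F$ by countably many compact sets $E$ with $\limsup_nd_n^b(E)<d$. For each of them, the coverings of Lemma 2.3 with $q=b$ are admissible, because $\sum\ell(U)^b\to0$. For any $\sigma$, Lemma 3.3 gives
$$\sum_nP\{\mathcal B_n\ne\emptyset\}\lesssim\sum_nn^2\,2^{-n(d-d_n^b(E))}<\infty.$$
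Hence, almost surely, no $t\in E$ satisfies $\bar\sigma_t(-a)<\sigma<\sigma_t(-b)$. Taking all rational $\sigma$ and all the sets $E$, we obtain $\sigma_t(-b)\le\bar\sigma_t(-b+d)$ on $F$. It remains to let $d$ decrease to $\operatorname{Dim}_bF$ along a sequence. $\square$

#### 3.3.3. Stationary increments

Suppose that $X$ is centered with stationary increments. Then $\|X_t\|\lesssim1+|t|$, so the paths are almost surely tempered. By the spectral representation [Y], there is a symmetric measure $m$ on $\mathbf R^N\setminus\{0\}$ such that, for $\varphi\in\mathcal S_0$ and all $x$,
$$E|X*\varphi(x)|^2=\int|\hat\varphi|^2\,dm,\qquad E\big[(X*\varphi(x))^2\big]=\int\hat\varphi(\xi)\hat\varphi(-\xi)\,dm(\xi).$$

Write $\Phi$ as a finite sum of functions $\varphi^l\in\mathcal S_0$, each having its spectrum in an open half-space $\{\xi\cdot e_l>0\}$. For each $j$, let $W_j$ be one of the fields $X*\varphi_j^l$ of largest variance, and put $v_j=\|W_j(x)\|$. Since $E[W_j(x)^2]=0$, the real and imaginary parts of $W_j(x)$ are independent with equal variances. When $v_j>0$, therefore,
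$$P\{|W_j(x)|\le y\}\le y^2/v_j^2.\tag{7}$$

We call $H=\liminf_j(-j^{-1}\log_2v_j)$ the *index* of $X$. Conditions (b) and (c) of Proposition 2.1 give
$$\bar\sigma_t(s')=H+\min(s',0)\qquad\text{for all }t,s'.$$
If $H=\infty$, both frontiers are infinite by Proposition 3.1. We assume that $H<\infty$, and fix an infinite set $J$ along which $v_j=2^{-jH+o(j)}$.

**Lemma 3.5.** *Let $0\le a<b$, and let $(\mathcal U_n)$ be an admissible sequence indexed by an infinite subset of $J$. There are random subfamilies $\mathcal B_n\subset\mathcal U_n$ with*
$$P\{U\in\mathcal B_n\}\le2^{2na+o(n)}\ell(U)^{2b}$$
*uniformly in $U$, such that every $t\in E$ satisfying $\sigma_t(-b)>H-a$ lies in a cube of $\mathcal B_n$ for all large indices $n$.*

*Proof.* Fix $x_U\in U$, and put $U$ in $\mathcal B_n$ when $|W_n(x_U)|\le n2^{-n(H-a)}\ell(U)^b$. The probability bound follows from (7). If $t\in U$, then $2^{-n}+|x_U-t|\le(1+\sqrt N)\ell(U)$. The last assertion thus follows from condition (c), applied to the finitely many $\varphi^l$. $\square$

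**Proposition 3.6.** *For such a process, every non-empty set $F$ and every $b>0$, almost surely,*
$$\forall t\in F;\qquad\sigma_t(-b)\le H-b+\tfrac12\operatorname{Dim}^*_{2b}F.$$

*Proof.* The case $\operatorname{Dim}^*_{2b}F=2b$ follows from (2) and Proposition 3.2.

Otherwise, let $\operatorname{Dim}^*_{2b}F<d'<d<2b$ and $a=b-d/2$. Since $\operatorname{Dim}^J_{2b}F<d'$, we can cover $F$ by countably many compact sets $E$, each satisfying $d_n^{2b}(E)<d'$ on an infinite set $J_E\subset J$. Along $J_E$, the coverings of Lemma 2.3 with $q=2b$ are admissible, and Lemma 3.5 gives
$$P\{\mathcal B_n\ne\emptyset\}\le2^{-n(d-d')+o(n)}.$$
This is summable. So, almost surely, $\sigma_t(-b)\le H-b+d/2$ on every $E$. Let $d$ decrease to $\operatorname{Dim}^*_{2b}F$. $\square$

### 3.4. How far can the frontier move on a set?

Apply Propositions 3.4 and 3.6 to all rational $b$. The frontiers and the profiles are continuous, so the inequalities extend to all $b>0$. With Propositions 3.1 and 3.2, this proves our main bound.

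**Theorem 3.7.** *Let $X$ be a continuous Gaussian process on $\mathbf R^N$ and $F\subset\mathbf R^N$ a non-empty set. Almost surely, the following hold.*

*(i) For all $t\in\mathbf R^N$ and $s'\ge0$, $\sigma_t(s')=\bar\sigma_t(s')$.*

*(ii) For all $t\in F$ and $b>0$,*
$$\bar\sigma_t(-b)\le\sigma_t(-b)\le\bar\sigma_t(-b+\operatorname{Dim}_bF).$$

*(iii) If $X$ is centered with stationary increments and index $H$, then for all $t\in F$ and $b>0$,*
$$H-b\le\sigma_t(-b)\le H-b+\tfrac12\operatorname{Dim}^*_{2b}F.$$

Let $\alpha(t)$ be the pointwise Hölder exponent of the path, and set $\bar\alpha(t)=\sup\{b\ge0:\bar\sigma_t(-b)\ge0\}$. We write $\operatorname{Dim}_\infty=\dim_P$.

**Corollary 3.8.** *Almost surely, at every $t\in F$ with $\bar\sigma_t(0)>0$,*
$$\bar\alpha(t)\le\alpha(t)\le\bar\alpha(t)+\operatorname{Dim}_{\alpha(t)}F.$$

*Proof.* The first inequality follows from $\bar\sigma_t\le\sigma_t$. If $0<b<\alpha(t)$, then (ii) gives $\bar\sigma_t(-b+\operatorname{Dim}_bF)\ge0$, so $b-\operatorname{Dim}_bF\le\bar\alpha(t)$. Let $b$ increase to $\alpha(t)$. $\square$

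The same lemmas bound the size of the exceptional sets. Define the *gain* at $t$ by
$$\Delta(t)=\inf\{\delta\ge0:\ \sigma_t(s')\le\bar\sigma_t(s'+\delta)\text{ for all }s'\}.$$

**Proposition 3.9.** *For every non-empty set $F$, almost surely, for all $\delta>0$,*
$$\dim_H\{t\in F:\Delta(t)\ge\delta\}\le\dim_PF-\delta.$$
*If $X$ is centered with stationary increments, the bound is $\dim_PF-2\delta$. A negative bound means that the set is empty.*

*Proof.* Let $d>\dim_PF$, and cover $F$ by countably many compact sets $E$ with $M_n(E)\lesssim2^{nd}$. Fix a rational $\eta>0$.

If $\Delta(t)>\eta$, then by continuity there are rationals $b,\sigma$ such that
$$\bar\sigma_t(-b+\eta)<\sigma<\sigma_t(-b).$$
By (2) and Theorem 3.7(i), the number $a=b-\eta$ is positive. Apply Lemma 3.3 with $\mathcal U_n$ the family of cubes of side $2^{-n}$ meeting $E$. The expected cardinality of $\mathcal B_n$ is $\lesssim n2^{n(d-\eta)}$. Hence $\sum_n2^{-n\gamma}\#\mathcal B_n$ is almost surely finite for every $\gamma>d-\eta$. The points covered infinitely often thus form a set of dimension at most $d-\eta$, which is empty if $d<\eta$.

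Take the union over $E$, $b$ and $\sigma$. Then let $d\downarrow\dim_PF$ and $\eta\uparrow\delta$ through rationals. For stationary increments, use Lemma 3.5 instead: the expected cardinality is at most $2^{n(d-2\eta)+o(n)}$ along $J$. $\square$

## 4. Processes for which the bounds are sharp

### 4.1. Processes of rank two

Two Gaussian variables are enough to show that the shift in (1) cannot be reduced.

**Theorem 4.1.** *Let $F\subset\mathbf R^N$ be a Borel set, $b>0$, $H>0$ and $0<\delta<\operatorname{Dim}_bF$. There are continuous functions $f,g$ with the following property. If $Z,Z'$ are independent standard normal variables and $X=Zf+Z'g$, then almost surely some $t\in F$ satisfies*
$$\bar\sigma_t(s')=H+s'\ \text{ for all }s'\le0,\qquad\sigma_t(-b)\ge H-b+\delta.\tag{8}$$

The wavelet coefficients of $X$ will be multiples of
$$\xi(\theta)=Z\cos\pi\theta+Z'\sin\pi\theta,\qquad\theta\in[0,1].$$
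Each $\xi(\theta)$ is standard normal. However, $\xi$ vanishes at some random $\Theta\in[0,1]$, and $|\xi(\theta)|\lesssim|\theta-\Theta|$. We need angles which vary slowly in space and yet come close to every possible value of $\Theta$. The next lemma, proved in Section 5, provides them.

**Lemma 4.2.** *Let $E$ be compact and $0<\delta<\limsup_nd_n^b(E)$. For infinitely many $n$, with $r=2^{-n}$, there are a finite set $S\subset E$ and a map $w:S\to[0,1]$ such that*

*(a) every point of $[0,1]$ is within $r^\delta$ of $w(S)$;*

*(b) $|w(x)-w(y)|\le r^\delta(1+|x-y|/r)^b$ for all $x,y\in S$.*

*Proof of Theorem 4.1.* Note that $\delta<b$. Let $K\subset F$ be given by (P2) with $q=b$ and $d=\delta$.

*A tree of balls.* Start from a ball of radius $1$ centered in $K$. We treat the balls one at a time, generation by generation. Given $B=B(z,R)$ with $z\in K$, Lemma 4.2 applies to $K\cap B(z,R/2)$. Choose $n=n_B$ in that lemma larger than all the integers used before, and such that $r_B=2^{-n_B}$ satisfies
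$$r_B^{\,b-\delta}\le R^b.\tag{9}$$
Let $S_B$ and $w_B$ be the resulting set and map. The children of $B$ are the balls $B(x,R')$, $x\in S_B$, where $R'\le r_B$ is so small that the balls $B(x,2R')$ are disjoint and contained in $B$.

By induction, the doubles of the balls of one generation are disjoint. Let $K_\infty$ be the set of points lying in a ball of every generation. The radii tend to $0$, so $K_\infty\subset K$.

*The process.* Let $\Lambda_B$ be the set of indices $\lambda=(1,n_B,k)$ whose cube $x_\lambda+[0,r_B)^N$ meets $S_B$. Choose $y_\lambda$ in this intersection, and set
$$X=\sum_B\ \sum_{\lambda\in\Lambda_B}r_B^H\,\xi\big(w_B(y_\lambda)\big)\,\psi_\lambda.$$
The scales $n_B$ are distinct and $H>0$. So the series converges uniformly, and it has the form $Zf+Z'g$.

We have $\|c_\lambda\|\le2^{-jH}$ for all $\lambda$, with equality on each $\Lambda_B$. If $t\in K_\infty$ and $B\ni t$, then $t$ is within $r_B$ of $S_B$, so some $\lambda\in\Lambda_B$ has $\rho_\lambda(t)\lesssim2^{-j}$. Therefore $\bar\sigma_t(s')=H+s'$ for all $t\in K_\infty$ and $s'\le0$.

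*The exceptional point.* Descend the tree, choosing in each ball $B$ a child whose centre $x_B$ satisfies $|w_B(x_B)-\Theta|\le r_B^\delta$. This branch converges to a point $t\in K_\infty$. We claim that, for every ball $B$ of the tree and every $\lambda\in\Lambda_B$,
$$|w_B(y_\lambda)-\Theta|\lesssim r_B^{\,\delta-b}\rho_\lambda(t)^b.\tag{10}$$

If $B$ is on the branch, then $|t-x_B|\le r_B$. Hence $r_B+|y_\lambda-x_B|\lesssim\rho_\lambda(t)$, and (10) follows from Lemma 4.2(b).

If $B=B(z,R)$ is not on the branch, then $t\notin B(z,2R)$. Hence $\rho_\lambda(t)\gtrsim|t-y_\lambda|\ge R$. The left side of (10) is at most $1$, so (10) follows from (9).

Consequently $|c_\lambda|\lesssim2^{-j(H-b+\delta)}\rho_\lambda(t)^b$ for all $\lambda$, which proves (8). $\square$

Corollary 3.8 is optimal as well. If $0<H<b<H+\operatorname{Dim}_bF$, the choice $\delta=b-H$ gives a point of $F$ with $\bar\alpha(t)=H$ and $\alpha(t)\ge b$.

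**Corollary 4.3.** *For a non-empty Borel set $F\subset\mathbf R^N$, the following are equivalent.*

*(i) For every continuous Gaussian process, almost surely, $\sigma_t=\bar\sigma_t$ for all $t\in F$.*

*(ii) The same holds for the parts of the frontiers lying in $D$.*

*(iii) $\dim_PF=0$.*

*Proof.* Theorem 3.7 and (4) show that (iii) implies (i), and (i) implies (ii). If $\dim_PF>0$, then $\operatorname{Dim}_{1/4}F>0$ by (3). Theorem 4.1 with $b=1/4$ and $H=1/2$ gives a point of $F$ where
$$\tfrac14=\bar\sigma_t(-\tfrac14)<\sigma_t(-\tfrac14)\le\sigma_t(0)=\tfrac12.$$
So the frontiers differ inside $D$. $\square$

**Example 4.4.** The first bound of Proposition 3.9 is attained for $F=\mathbf R^N$. We use a digit map of the kind introduced by Whitney [W].

Take integers $L\ge2$ and $1\le p<N(L-1)$, and let $\mathcal A=\{0,2,\dots,2^L-2\}^N$. Choose a map $e:\mathcal A\to\{0,\dots,2^p-1\}$ whose fibres all have $2^{N(L-1)-p}$ elements. On the Cantor set $K$ of points $x=\sum_{m\ge1}a_m2^{-Lm}$, with $a_m\in\mathcal A$, define $w(x)=\sum_me(a_m)2^{-pm}$.

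Two points whose digits first differ at rank $m$ are at distance at least $2^{-Lm}$. Hence $|w(x)-w(y)|\le2^p|x-y|^{p/L}$. Prescribing $w(x)$ leaves at least $2^{N(L-1)-p}$ choices for each digit. By the mass distribution principle, every level set $w^{-1}(\theta)$, $\theta\in[0,1]$, has dimension at least $N-p/L-N/L$.

Put $c_\lambda=2^{-jH}\xi(w(x_\lambda))$ when $L$ divides $j$ and $x_\lambda\in K$, and $c_\lambda=0$ otherwise. On $K$ we have $\bar\sigma_t(s')=H+s'$ for $s'\le0$. On $w^{-1}(\Theta)$ we have $\sigma_t(-p/L)\ge H$, and so $\Delta(t)\ge p/L$.

Place these constructions, for all pairs $(p,L)$, in mutually distant unit cubes of the integer grid. Their sum is a process of rank two for which, almost surely,
$$\dim_H\{t:\Delta(t)\ge\delta\}=N-\delta\qquad\text{for all }\delta\in(0,N).$$

### 4.2. Stationary processes

That a stationary Gaussian process can have exceptional points is known from [Z]. The point of the next theorem is to place such a point in a prescribed set, with a gain as close as we wish to the bound of Theorem 3.7(iii).

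**Theorem 4.5.** *Let $F\subset\mathbf R^N$ be closed, $b>0$, $H>0$ and $0<\delta<\frac12\operatorname{Dim}^*_{2b}F$. Assume that $b\le1$ or $N\le2$. There is a centered, continuous, stationary Gaussian process of index $H$ such that, almost surely, $\sigma_t(-b)\ge H-b+\delta$ for some $t\in F$.*

The process will be a lacunary sum of waves with random complex amplitudes. Suppose that $b\le1$. For $j\ge1$, write $r=2^{-j}$ and $\varepsilon=r^\delta$. Let $V_j$ be a continuous complex field whose real and imaginary parts are independent centered stationary Gaussian fields with covariance
$$\tfrac12\exp\big(-\varepsilon^2|x/r|^{2b}\big).$$
This function is positive definite because $2b\le2$. We take the $V_j$ independent.

Fix a Schwartz function $\chi$ with $\int\chi=1$ and spectrum in $B(0,1/10)$, and set
$$Y_j(x)=\int V_j(x-ry)\chi(y)\,dy.$$
The following estimates are proved in Section 5.

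**Lemma 4.6.** *(a) We have $\|Y_j(x)\|\to1$. For every ball $B$, with constants depending on $B$ only through its radius,*
$$E\sup_{x\in B}|Y_j(x)|\lesssim\sqrt j,\qquad E\sup_{x,y\in B}\frac{|Y_j(x)-V_j(y)|}{\varepsilon(1+|x-y|/r)^b}\lesssim\sqrt j.$$

*(b) Let $d>2\delta$, and let $A$ be a compact set such that $d_j^{2b}(A)\ge d$ for all large $j$ in an infinite set $J$. Then $P\{\min_A|V_j|\le2^{-j\delta}\}\to1$ along $J$.*

*Proof of Theorem 4.5.* If $N\le2$ and $b>1$, then $\operatorname{Dim}^*_{2b}F=\operatorname{Dim}^*_2F$ by (P1), and $\sigma_t(-b)\ge\sigma_t(-1)-(b-1)$ by (2). It is therefore enough to treat $b\le1$.

*Choice of the scales.* Choose $J$ and $d$ with $2\delta<d<\operatorname{Dim}^J_{2b}F$. By countable stability, we may assume that $F$ is compact. Remove from $F$ all rational open balls $O$ such that $\operatorname{Dim}^J_{2b}(F\cap O)\le d$. Again by countable stability, the remaining compact set $K$ is non-empty, and $\operatorname{Dim}^J_{2b}(K\cap O)>d$ for every open set $O$ meeting $K$. Thus Lemma 4.6(b) applies to $K\cap B$ for every ball $B$ centered in $K$, always with the same $J$.

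We choose a deterministic sequence $(j_n)$ in $J$ by induction, and write $r_n=2^{-j_n}$. Given $j_n$, cover $K$ by finitely many balls of radius $r_n/4$ centered in $K$. Take $j_{n+1}\ge4j_n$ in $J$ so large that, with probability at least $1-2^{-n}$, each of these balls contains a point $y\in K$ with $|V_{j_{n+1}}(y)|\le r_{n+1}^\delta$.

*The process.* With $t_1$ denoting the first coordinate of $t$, set
$$X_t=\sum_n2^{-j_nH}\operatorname{Re}\big(e^{i2^{j_n}t_1}Y_{j_n}(t)\big).$$
By Lemma 4.6(a), the series converges almost surely, both locally uniformly and in $L^1((1+|t|)^{-N-1}dt)$. The law of $Y_j$ is invariant under translations and under multiplication by constants of modulus one. Hence $X$ is a centered stationary Gaussian process.

The $n$-th term has its spectrum in $\{0.9\le2^{-j_n}|\xi|\le1.1\}$. By the choice of $\Phi$, the function $X*\Phi_j$ equals this term if $j=j_n$, and vanishes if $j$ is not in the sequence. Since $\|Y_j(x)\|\to1$, the index of $X$ is $H$.

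*The exceptional point.* By the Borel–Cantelli lemma, almost surely there are points $y_n\in K$, defined for large $n$, such that
$$|V_{j_n}(y_n)|\le r_n^\delta,\qquad|y_{n+1}-y_n|\le r_n/2.$$
They converge to a point $t\in K$ with $|t-y_n|\le r_n$.

Let $B$ be a ball containing a neighbourhood of $K$. As $\sum_nj_n^{-1/2}<\infty$, Markov's inequality and the Borel–Cantelli lemma show that, almost surely, the second supremum in Lemma 4.6(a) is at most $j_n$ when $j=j_n$ is large. Taking $y=y_n$, we obtain for $x\in B$
$$|Y_{j_n}(x)|\lesssim j_n\,r_n^{\,\delta-b}\,(r_n+|x-t|)^b.$$
Condition (b) of Proposition 2.1 now gives $\sigma_t(-b)\ge H-b+\delta$. $\square$

Combining Theorem 3.7(iii) with (P1), (3) and the case $b=1/2$ of Theorem 4.5, we obtain the counterpart of Corollary 4.3.

**Corollary 4.7.** *Let $F$ be closed and non-empty. The identity $\sigma_t=\bar\sigma_t$ holds almost surely at all points of $F$, for every centered continuous Gaussian process with stationary increments, if and only if $\operatorname{Dim}^*_NF=0$.*

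**Example 4.8.** The conditions of Corollaries 4.3 and 4.7 are different. Let $n_k=k!$. Given binary words $u_k$ of length $n_k$, call a binary sequence *allowed* if, for each $k$, its digits of rank in $(n_k,n_{k+1}]$ vanish unless it begins with $u_k$. Choose the $u_k$ recursively among the allowed words, serving these words in turn, so that every allowed word is a prefix of infinitely many $u_k$. Let $F\subset[0,1]$ be the compact set of numbers having an allowed expansion.

The word $u_k$ has $2^{n_{k+1}-n_k}$ allowed extensions of length $n_{k+1}$. So every non-empty relatively open subset of $F$ has upper box dimension $1$, and $\dim_PF=1$ by Baire's theorem.

Now let $n_k<n\le n_{k+1}$. Outside the two intervals coded by $u_{k-1}$ and $u_k$, the set $F$ is covered by $2^{n_{k-1}}=2^{o(n)}$ intervals of length $2^{-n}$. Any infinite set $J$ has a subsequence along which these two intervals converge to points $x$ and $x'$. Every compact subset $E$ of $F\setminus\{x,x'\}$ then satisfies $\liminf_{n\in J}d_n^1(E)=0$. Hence $\operatorname{Dim}^*_1F=0$.

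On this set, a process of rank two can have a gain arbitrarily close to $1$, while a centered process with stationary increments has no exceptional point.

**Remark 4.9.** Take $N=1$, $F=[1,2]$, $H=1/2$ and $b=1/4$ in Theorem 4.5. The deterministic frontier is the same at all points, yet the frontier of the path exceeds it inside $D$ at some point. So the uniform bound $\sigma_t(s')\le\limsup_{u\to t}\bar\sigma_u(s')$ stated in [HLV, Corollary 3.16] does not hold in general for $s'<0$. Theorem 3.7 supplies a replacement.

**Remark 4.10.** We do not know the optimal shift for stationary increments when $N\ge3$ and $b>1$. Theorem 3.7(iii) still gives an upper bound in that case.

## 5. Proofs of the technical lemmas

### 5.1. Proof of Lemma 2.3

In each dyadic cube of side $2^{-n}$ meeting $E$, place a mass $2^{-nq}$ at a point of $E$. Then, for $k=n-1,\dots,0$ in turn, rescale the measure on each cube of side $2^{-k}$ whose mass exceeds $2^{-kq}$, so that its mass becomes $2^{-kq}$.

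The final measure $\mu$ satisfies $\mu(U)\le\ell(U)^q$ for all dyadic cubes with $2^{-n}\le\ell(U)\le1$. Every point of $E$ lies in such a cube for which equality holds: take the last rescaled cube containing it, or its cube of side $2^{-n}$ if there is none. Let $\mathcal U_n$ consist of the maximal cubes with equality. They are disjoint and cover $E$, so
$$M:=\mu(E)=\sum_{U\in\mathcal U_n}\ell(U)^q.$$
Moreover $M\lesssim1$, since $E$ meets finitely many unit cubes.

For any $x$, split $\int k_n^q(x-y)\,d\mu(y)$ over the ball $B(x,2^{-n})$, the $n$ dyadic annuli between the radii $2^{-n}$ and $1$, and the exterior of $B(x,1)$. Each part is $\lesssim2^{-nq}$. The probability measure $\mu/M$ therefore has energy $\lesssim n2^{-nq}/M$. This energy is at least $2^{-nd_n^q(E)}$, which gives the stated bound on $M$. $\square$

### 5.2. Proof of Lemma 4.2

The map $w$ will be the distribution function of a measure along an ordering of cubes. This is how Keleti, Máthé and Zindulka [KMZ] map ultrametric spaces onto intervals. To compare the ordering with the Euclidean distance, we discard points close to the boundaries of a random grid, as in the padded partitions of [MN].

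Choose $d$ with $\delta<d<\limsup_nd_n^b(E)$; in particular $d<b$. For infinitely many $n$, there is a probability measure $\mu$ on $E$ with energy at most $r^d$. By Markov's inequality, the set
$$E'=\Big\{x\in E:\int k_n^b(x-y)\,d\mu(y)\le4r^d\Big\}$$
has measure at least $3/4$. For $x\in E'$ and $R\ge r$, we have $\mu(B(x,R))\le4r^d(R/r)^b$. Hence every cube $Q$ of side at least $r$ which meets $E'$ satisfies
$$\mu(Q)\lesssim r^d(\ell(Q)/r)^b.\tag{11}$$

Translate the dyadic grid by a uniform vector $z\in[0,1]^N$, and let $\mathcal D_k$ be the translated cubes of side $2^{-k}$. Put $\eta=1/(8Nn)$. Call $x$ *padded* if, for each $1\le k\le n$, it is at distance at least $\eta2^{-k}$ from the boundary of its cube in $\mathcal D_k$. A given point fails to be padded with probability at most $2Nn\eta=1/4$. By Fubini's theorem, we can fix $z$ such that the set $A$ of padded points of $E'$ has $\mu(A)\ge1/2$.

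List the cubes $Q_1,\dots,Q_M$ of $\mathcal D_n$ meeting $A$ so that, for each $1\le k\le n$, those contained in the same cube of $\mathcal D_k$ are consecutive. Choose $x_m\in A\cap Q_m$, let $S=\{x_1,\dots,x_M\}$, and define
$$w(x_m)=\frac{\mu\big(A\cap(Q_1\cup\dots\cup Q_m)\big)}{\mu(A)}.$$
Starting from $0$, these values increase to $1$ by steps which are $\lesssim r^d$, by (11). This proves (a) for large $n$.

Let $x,y\in S$ with $|x-y|<\eta/2$, and let $k\le n$ be the largest integer such that $|x-y|<\eta2^{-k}$. Since $x$ is padded, both points lie in one cube $Q\in\mathcal D_k$. The ordering gives $|w(x)-w(y)|\le2\mu(Q)$. Also $2^{-k}\le r+2|x-y|/\eta$, so (11) yields
$$|w(x)-w(y)|\lesssim n^br^d(1+|x-y|/r)^b.$$
This remains true when $|x-y|\ge\eta/2$, because the right side is then $\gtrsim r^{d-b}\ge1$. As $n^br^d=o(r^\delta)$, assertion (b) follows for large $n$. $\square$

### 5.3. Proof of Lemma 4.6

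(a) The covariance gives $\|V_j(x)\|=1$ and $\|V_j(x)-V_j(y)\|\le\sqrt2\,\varepsilon(|x-y|/r)^b$. By Minkowski's inequality,
$$\|Y_j(x)-Y_j(y)\|\lesssim\varepsilon(|x-y|/r)^b,\qquad\|Y_j(x)-V_j(y)\|\lesssim\varepsilon(1+|x-y|/r)^b.$$
Taking $x=y$ in the second bound shows that $\|Y_j(x)\|\to1$.

For $z=(x,y)$, put $T(z)=(1+|x-y|/r)^b$ and $G(z)=(Y_j(x)-V_j(y))/(\varepsilon T(z))$. We have $T\ge1$, and $|T(z)-T(z')|\lesssim(|z-z'|/r)^b$ because $b\le1$. It follows that
$$\|G(z)\|\lesssim1,\qquad\|G(z)-G(z')\|\lesssim(2^j|z-z'|)^b.$$
In the canonical metric of $G$, the set $B\times B$ thus has bounded diameter. For $u\le1$, it is covered by $\mathcal N(u)\lesssim(2^ju^{-1/b})^{2N}$ balls of radius $u$.

Dudley's inequality [LT, Theorem 11.17] bounds the expected supremum of a centered Gaussian field by a constant times $\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$. Applied to the real and imaginary parts of $G$, it gives $E\sup|G|\lesssim\sqrt j$. The same argument applies to $Y_j$.

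(b) We use the classical second moment method for hitting probabilities (see [K]). For each $x$,
$$P\{|V_j(x)|\le\varepsilon\}=1-e^{-\varepsilon^2}\le\varepsilon^2.$$
For $x\ne y$, put $u=\varepsilon^2(|x-y|/r)^{2b}$. The pair $(V_j(x),V_j(y))$ has a density on $\mathbf C^2$ bounded by
$$\frac1{\pi^2(1-e^{-2u})}\le\frac1{\pi^2}\Big(1+\frac1{2u}\Big).$$
Use the first estimate when $|x-y|\le r$ and the second otherwise. This gives
$$P\{|V_j(x)|\le\varepsilon,\ |V_j(y)|\le\varepsilon\}\le\varepsilon^4+\varepsilon^2k_j^{2b}(x-y).$$

For large $j\in J$, let $\mu$ be a probability measure on $A$ with energy at most $r^d$, and set $I=\mu\{x:|V_j(x)|\le\varepsilon\}$. By the Cauchy–Schwarz inequality,
$$P\{I>0\}\ge\frac{(E[I])^2}{E[I^2]}\ge\frac{(1-e^{-\varepsilon^2})^2}{\varepsilon^4\,(1+r^{d-2\delta})}.$$
The right side tends to $1$, since $\varepsilon\to0$ and $d>2\delta$. $\square$
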